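# Exact spectral equation and optimal temperature bound for the quasinormal modes of the slowly rotating Kerr-Newman-de Sitter-like black hole in bumblebee gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a neutral massless scalar field on the slowly rotating Kerr-Newman-de Sitter-like (KNdS-like) black hole in bumblebee gravity, with no approximation in the radial equation. We prove that all total transmission frequencies are purely imaginary. This gives an exact product form of the quasinormal mode (QNM) condition. It follows that every oscillating axisymmetric QNM satisfies $|\mathrm{Im}\,\omega|>\pi\min(T_h,T_c)$, where $T_h$ and $T_c$ are the temperatures of the event and cosmological horizons. The bound holds for all multipoles, all overtones, all non-extremal charged backgrounds and every Lorentz violating parameter $L>-1$. For $L\ge-1/2$ it also covers the purely damped modes. The constant $\pi$ is optimal. We further obtain two-sided bounds for the overtones and prove that the exact greybody factor decreases strictly with the multipole number. The results include the Reissner-Nordström-de Sitter black hole of general relativity.

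## 1 Introduction

The potential barrier around a black hole filters its Hawking radiation, and the transmitted fraction is the greybody factor [1]. The same barrier governs the ringdown. The complex ringdown frequencies, whose imaginary parts are damping rates, are the QNMs [2]. They are usually estimated by the WKB method [3] or by fitting a Pöschl-Teller potential [4]. The fit becomes exact when the event and cosmological horizons merge [5]. Neither method controls the whole spectrum. For example, charged de Sitter black holes also have purely damped modes, which are not attached to the top of the barrier [6].

Exact information comes from analytic continuation in the radial coordinate. Monodromy arguments give the high-overtone asymptotics [7,8] and express scattering data through traces of monodromy matrices [9]. For conformally coupled fields the radial equation is of Heun type [10] and has hidden spectral symmetries [11]. On the rigorous side, a positive spectral gap is known to exist, without an explicit value [12], and the spectrum of small Schwarzschild-de Sitter black holes is understood [13]. Hintz recently proved scalar mode stability for all subextremal Kerr-de Sitter black holes [14]. Hod conjectured an upper bound on the slowest damping rate in terms of the temperature [15]. We know of no published explicit lower bound that holds for all charged de Sitter black holes.

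In bumblebee gravity, a vector field with a nonzero vacuum value breaks Lorentz symmetry [16]. Charged and slowly rotating solutions were found in [17]. Media, Singh, Laxmi and Singh [18] studied the KNdS-like solution. They computed third-order WKB and Pöschl-Teller frequencies for $\ell,n\le1$ at selected parameters, and inferred the behaviour of the greybody factor from a lower bound. Later work treats other spins and related backgrounds by WKB and numerical methods [19].

Here we replace these estimates by statements about the entire exact spectrum. The main results are Theorems 1 and 2 below. The trace formula we use is known [9], and our high-frequency analysis is that of [7,8] with error bounds added. We also use pole-skipping polynomials [20], and a recurrence that combines Leaver's expansion [21] with the codimension-one idea behind exceptional orthogonal polynomials [22]. The new step is to show that this recurrence has a definite quadratic form, and to use it to locate every zero of the reflection coefficient.

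The paper is arranged as follows. Sec. 2 describes the black hole. In Sec. 3 we derive the spectral function and its asymptotics, and in Sec. 4 we locate its zeros. The QNMs are treated in Sec. 5 and the greybody factor in Sec. 6. Sec. 7 concludes. (We use the signature $(+,-,-,-)$ and geometrized units.)

## 2 KNdS-like black hole in bumblebee gravity

To first order in the rotation parameter $a$, the line element is [17,18]

$$ds^2=f\,dt^2-\frac{1+L}{f}dr^2-r^2(d\theta^2+\sin^2\theta\,d\varphi^2)+2a\sqrt{1+L}\,(1-f)\sin^2\theta\,dt\,d\varphi ,$$

where

$$\Delta=r^2f=r^2-2Mr-cr^4+Q_L^2,\qquad c=\frac{(1+L)\Lambda}{3},\qquad Q_L^2=\frac{2(1+L)Q^2}{2+L}.$$

Throughout, $L>-1$, $\Lambda>0$, $Q\ne0$, and $\Delta$ has four simple roots $r_0<0<r_-<r_h<r_c$. The positive roots are the Cauchy, event and cosmological horizons. The coefficients of $\Delta$ give

$$\sum_j r_j=0,\qquad c\sum_j r_j^2=2. \tag{1}$$

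For each $L$, every triple $0<r_-<r_h<r_c$ occurs, so the parameter space is connected.

We define

$$\epsilon_j=\frac{r_j^2}{\Delta'(r_j)},\qquad \kappa_j=\frac1{2|\epsilon_j|},\qquad T_j=\frac{\kappa_j}{2\pi\sqrt{1+L}},\qquad x=\sum_j\epsilon_j\ln|r-r_j| .$$

Then $dx/dr=1/f$, and $T_h$ is the Hawking temperature denoted $T_0$ in [18]. We write $\kappa_{\min}=\min(\kappa_h,\kappa_c)$ and $T_{\min}=\min(T_h,T_c)$.

The numbers $\epsilon_0,\epsilon_h$ are positive, $\epsilon_-,\epsilon_c$ are negative, and their sum is zero. The function $r^2/[(r_c-r)(r-r_0)]$ increases on $(0,r_c)$, which gives $\epsilon_h>|\epsilon_-|$. Hence

$$\frac1{\kappa_c}-\frac1{\kappa_0}=\frac1{\kappa_h}-\frac1{\kappa_-}>0. \tag{2}$$

## 3 Scalar perturbation

We take a neutral, massless, minimally coupled field $e^{-i\omega t}R(r)Y_{\ell m}$. At first order the rotation enters only through $am$. We consider $am=0$, that is, axisymmetric modes of the slowly rotating hole or arbitrary modes of the static one. The Klein-Gordon equation becomes

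$$(\Delta R')'=\Big(\frac{\sigma^2r^4}{\Delta}+\lambda\Big)R,\qquad \sigma=-i\sqrt{1+L}\,\omega,\qquad \lambda=(1+L)\ell(\ell+1). \tag{3}$$

This is the radial equation of [18] with zero field mass and charge. We treat $\sigma$ and $\lambda$ as free parameters.

With $R=e^{\sigma x}\phi$, Eq. (3) reads

$$(\Delta\phi')'+2\sigma r(r\phi)'=\lambda\phi . \tag{4}$$

The exponents at $r_j$ are $0$ and $-\vartheta_j$, where $\vartheta_j=2\sigma\epsilon_j$. Let $\phi_j$ be the solution analytic at $r_j$ with $\phi_j(r_j)=1/\Gamma(1+\vartheta_j)$. It is entire in $(\sigma,\lambda)$. We put $R_j^\pm=e^{\pm\sigma x}\phi_j(\pm\sigma)$ and $[u,v]=\Delta(uv'-u'v)$. Then

$$[R_j^+,R_j^-]=-\pi^{-1}\Delta'(r_j)\sin\pi\vartheta_j .$$

At $r=\infty$ the exponents in $z=1/r$ are $0$ and $3$. The polynomial $z^4\Delta$ has no linear term, so no logarithm appears. Thus all solutions are analytic at infinity.

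We define three entire functions,

$$\mathcal A=[R_h^+,R_c^-],\qquad \mathcal B=[R_h^+,R_c^+],\qquad F=[R_0^+,R_-^+].$$

The first two are computed on $(r_h,r_c)$ and the last on $(r_0,r_-)$. The zeros of $\mathcal A$ are the QNMs. The zeros of $\mathcal B(\pm\sigma)$ are the total transmission modes (see e.g. [23]).

### 3.1 Monodromy relation

The monodromy $M_j$ about $r_j$ multiplies $R_j^\pm$ by $e^{\pm i\pi\vartheta_j}$. For adjacent roots, writing $M_i$ and $M_j$ in terms of their eigenprojections gives

$$\tfrac12\mathrm{tr}(M_iM_j)=\cos\pi(\vartheta_i+\vartheta_j)+\frac{2\pi^2[R_i^+,R_j^+][R_i^-,R_j^-]}{\Delta'(r_i)\Delta'(r_j)} .$$

The same formula holds after interchanging $R_j^\pm$ and reversing the sign of $\vartheta_j$.

A loop around $[r_h,r_c]$ is homotopic on the sphere to a reversed loop around $[r_0,r_-]$. The two loops therefore have the same half-trace $\tau$. We set $2N=\cos\pi(\vartheta_h+\vartheta_c)-\tau$. Since $\sum_j\vartheta_j=0$, we obtain

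$$N(\sigma,\lambda)=\frac{\pi^2\mathcal B(\sigma)\mathcal B(-\sigma)}{|\Delta'(r_h)\Delta'(r_c)|}=\frac{\pi^2F(\sigma)F(-\sigma)}{|\Delta'(r_0)\Delta'(r_-)|}, \tag{5}$$

$$N-\sin\frac{\pi\sigma}{\kappa_h}\sin\frac{\pi\sigma}{\kappa_c}=\frac{\pi^2\mathcal A(\sigma)\mathcal A(-\sigma)}{|\Delta'(r_h)\Delta'(r_c)|}. \tag{6}$$

### 3.2 Large multipole number

The function $v=\int dr/\sqrt\Delta$ maps the upper half-plane onto a rectangle. Take a segment across it parallel to the image of $(r_h,r_c)$ and missing the image of $\infty$. Its preimage, together with the mirror image of that preimage, is a loop around $[r_h,r_c]$ on which $dv$ is real.

On this loop $y=\Delta^{1/4}R$ obeys $y_{vv}=(\lambda+O(1))y$. Hence $|\tau|\to\infty$ as $\lambda\to+\infty$. So the real zeros of $F(\sigma,\cdot)$ are bounded above, locally uniformly in $\sigma$. In particular, $F(\sigma,\cdot)$ is not identically zero.

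### 3.3 Large frequency

Let $\xi=\int_0^r dr/f$. Its only critical point on the sphere is $r=0$, where $\xi\simeq r^3/(3Q_L^2)$. Three arcs of $\mathrm{Re}\,\xi=0$ leave the origin into the upper half-plane, at angles $\pi/6$, $\pi/2$ and $5\pi/6$. By the maximum principle they cannot return to the origin, so they end on the extended real axis.

Between consecutive roots, $x$ is monotone with infinite limits. The three arcs therefore end, in order, in $(r_-,r_h)$, in $(r_h,r_c)$, and in the interval from $r_c$ to $r_0$ through infinity. No endpoint is $\infty$, because

$$x(0)-x(\infty)=\int_0^\infty\mathrm{Im}\frac{1}{f(is)}\,ds<0 .$$

The first and third arcs, with their mirror images, form loops from the origin around $r_-$ and $r_0$. Taken counterclockwise, they leave at angle $\varphi$ and return at angle $\varphi'$, where $(\varphi,\varphi')=(-\pi/6,\pi/6)$ and $(5\pi/6,7\pi/6)$ respectively.

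On the loop around $r_j$ we have $\xi=\pm it$ with $0<t<\pi/\kappa_j$, and $u=rR$ satisfies

$$u_{tt}+(\sigma^2+V)u=0,\qquad V=\frac{r_{\xi\xi}}{r}+\frac{\lambda f}{r^2}=\frac2{9t^2}+O(t^{-4/3}).$$

The expansion holds because $r$ is analytic in $\rho=\xi^{1/3}$. The same expansion holds at the other end of the loop.

Choose the basis $u=\rho+O(\rho^3)$, $u=\rho^2+O(\rho^4)$, and let $\mathrm{Re}\,\sigma\ge0$. On a half-loop leaving at angle $\varphi$, drop the $O(t^{-4/3})$ term. Up to factors independent of $\varphi$, the basis is then

$$e^{i\varphi}\sqrt{\pi\sigma t/2}\,J_{-1/6}(\sigma t),\qquad e^{2i\varphi}\sqrt{\pi\sigma t/2}\,J_{1/6}(\sigma t).$$

We restore the dropped term by a Volterra equation. With $\chi(t)=\min(1,|\sigma t|^{1/3})$, both functions are $O(\chi e^{|\mathrm{Im}\sigma|t})$, and the Green kernel is $O(|\sigma|^{-1}\chi(t)\chi(t')e^{|\mathrm{Im}\sigma|(t-t')})$. Moreover,

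$$|\sigma|^{-1}\int\chi^2t^{-4/3}dt=O(|\sigma|^{-2/3}).$$

Near the middle of the loop the exact basis is therefore $e^{i\varphi}\cos(\sigma t-\pi/6)$ and $e^{2i\varphi}\cos(\sigma t-\pi/3)$, with errors $O(|\sigma|^{-2/3}e^{|\mathrm{Im}\sigma|t})$. The same accuracy holds after applying $\sigma^{-1}\partial_t$.

Matching the two half-loops gives

$$M_j=E(-\varphi')\,G(\pi\sigma/\kappa_j)\,E(\varphi)+O\big(|\sigma|^{-2/3}e^{\pi|\mathrm{Im}\sigma|/\kappa_j}\big),$$

$$E(\varphi)=\begin{pmatrix}e^{i\varphi}&0\\0&e^{2i\varphi}\end{pmatrix},\qquad G(b)=2\begin{pmatrix}\cos b&\sin(b+\frac\pi3)\\ \sin(b-\frac\pi3)&-\cos b\end{pmatrix}.$$

With $b_j=\pi\sigma/\kappa_j$, the leading part of $\tau=\frac12\mathrm{tr}(M_0M_-)$ is $-5\cos b_0\cos b_-+\sin b_0\sin b_-$. Since $N$ is even in $\sigma$, we obtain in all directions

$$N=3\cos\frac{\pi\sigma}{\kappa_0}\cos\frac{\pi\sigma}{\kappa_-}+O\big(|\sigma|^{-2/3}e^{\pi|\mathrm{Im}\sigma|(1/\kappa_0+1/\kappa_-)}\big), \tag{7}$$

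uniformly for bounded $\lambda$. The leading term reproduces the asymptotic QNM condition of [8].

## 4 Total transmission modes of the KNdS-like black hole

### 4.1 Three-term recurrence

We first show that, for real $\sigma$, every zero of $F(\sigma,\cdot)$ is real. Label the roots by

$$(i,j,k,l)=(0,c,-,h)\ \text{ if }\sigma>0,\qquad (i,j,k,l)=(-,h,0,c)\ \text{ if }\sigma<0 .$$

Put

$$\zeta=\frac{r-r_i}{r-r_j},\qquad d=r_i-r_j<0,\qquad \mu=cd^2,\qquad \nu=\frac{\sigma}{cd}.$$

In both cases $|\zeta_k|<|\zeta_l|$, and the interval $(r_0,r_-)$ maps to the segment from $0$ to $\zeta_k$. Eq. (4) becomes

$$(\zeta q\phi_\zeta)_\zeta+\frac{2\zeta q}{1-\zeta}\phi_\zeta+2\sigma\Big[\frac{(r_i-r_j\zeta)^2}{d}\phi_\zeta+\Big(r_j+\frac d{1-\zeta}\Big)\phi\Big]=\lambda\phi . \tag{8}$$

Here $q=q_0-q_1\zeta+q_2\zeta^2$ has roots $\zeta_k,\zeta_l$, and

$$q_0=\frac{\Delta'(r_i)}d,\qquad q_2=-\frac{\Delta'(r_j)}d,\qquad q_1=q_0+q_2+\mu,\qquad q_2-q_0=2cd(r_i+r_j).$$

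The last equality uses Eq. (1).

Write $\phi_i=\sum a_n\zeta^n$, $t_n=n-\nu$ and $S_n=\sum_{n'\le n}t_{n'}a_{n'}$. Then Eq. (8) gives

$$A_{n+1}a_{n+1}+(B_n-\lambda)a_n+C_{n-1}a_{n-1}=2\mu S_n, \tag{9}$$

where

$$A_n=q_0n(n+\vartheta_i),\qquad C_n=q_2n(n-\vartheta_j),$$

$$B_n=-n(n-1)q_1-2nq_2-\frac{4\sigma nr_ir_j}{d}+2\sigma r_j .$$

These coefficients satisfy

$$C_n-A_n=2cd(r_i+r_j)\,nt_n,$$

$$A_n+B_n+C_n+2cd(r_i+r_j)\,n=\lambda_*-\mu t_{n-1}t_n,$$

with $\lambda_*=\sigma^2/c+\sigma(r_i+r_j)$. Together they give

$$t_{n-1}A_n+t_nB_n+t_{n+1}C_n=t_n(\lambda_*-\mu t_{n-1}t_n).$$

Multiply Eq. (9) by $t_n$ and sum from $0$ to $n$. By this identity the sum telescopes:

$$t_nA_{n+1}a_{n+1}-t_{n+1}C_na_n=(\lambda-\lambda_*+\mu t_nt_{n+1})S_n . \tag{10}$$

Since $t_na_n=S_n-S_{n-1}$, this is a three-term recurrence for $S_n$.

Suppose $F(\sigma,\lambda)=0$, and for the moment let $\nu$ and $\vartheta_k$ be non-integers. Then $\phi_i$ is analytic at $r_k$ and at $r=\infty$, and hence in the disc $|\zeta|<|\zeta_l|$. The same is true of

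$$\sum S_n\zeta^n=\frac{\zeta\phi_\zeta-\nu\phi}{1-\zeta},$$

because Eq. (8) forces $\phi_\zeta=\nu\phi$ at $\zeta=1$.

For $n\ge1$, $A_n$ and $C_n$ are both negative if $\sigma>0$ and both positive if $\sigma<0$. The weights $W_0=1$, $W_{n+1}=W_nA_{n+1}/C_{n+1}$ are therefore positive. Also $W_{n+1}/W_n\to\zeta_k\zeta_l$, so $W_n|S_n|^2$ and $W_n|a_n|^2$ decay geometrically.

We multiply Eq. (10) by $W_n\bar S_n/(t_nt_{n+1})$ and sum by parts:

$$(\lambda_*-\lambda)\sum_n\frac{W_n|S_n|^2}{t_nt_{n+1}}=\sum_nW_n\big(A_{n+1}|a_{n+1}|^2+\mu|S_n|^2\big). \tag{11}$$

Both sums are real. If $\sigma>0$, then $\nu<0$ and the left sum is positive. If $\sigma<0$, the right sum is positive, so the left sum is nonzero. In either case $\lambda$ is real. Hurwitz's theorem extends this to all real $\sigma$.

### 4.2 Pole-skipping frequencies

Let $j\in\{0,-\}$ and let $p\ge1$ be an integer. Consider $\vartheta_j=-p$, that is, $\sigma=-p\kappa_0$ or $\sigma=p\kappa_-$.

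On the interval between $r_j$ and $0$ we use $Z=1/|r|$ and $\eta=Z-Z_j$, where $Z_j=1/|r_j|$. We write

$$P(Z)=\frac f{r^2}=\sum_{n=1}^4P_n\eta^n,\qquad P_1=2\kappa_j .$$

As $\vartheta_j\to-p$, the first $p$ Taylor coefficients of $\phi_j$ in $\eta$ vanish. The next one tends to $D_p(\lambda)/(p!P_1^p)$, where $D_p$ is a monic polynomial of degree $p$. Thus $R_j^+$ is a nonzero constant times $D_p(\lambda)R_j^-$.

It follows that $F$ is $D_p(\lambda)$ times the Wronskian of the two solutions that vanish at $r_0$ and at $r_-$. This Wronskian is nonzero for $\lambda\ge0$, as one sees by multiplying Eq. (3) by $R$ and integrating over $(r_0,r_-)$. By Sec. 4.1 the roots of $D_p$ are real. We now show that they are all positive.

First let $\lambda=0$. The quartic $P$ has only real roots, of which $Z_j$ is the largest, and $P'(0)=0$. Therefore

$$g=P'/Z=g_0+g_1\eta+g_2\eta^2$$

has positive coefficients. They satisfy $2P_2=g_0+Z_jg_1$, $3P_3=g_1+Z_jg_2$ and $4P_4=g_2$.

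Normalize $\phi(Z_j)=1$ and define $\psi$ by $Z\psi=P\phi_Z+\kappa_j\vartheta_j\phi$. Differentiating the radial equation gives

$$(P\psi_Z)_Z+P_1\vartheta_j\psi_Z=g\psi .$$

The Taylor coefficients of $\psi$ therefore obey

$$-(n+1)(n+1+\vartheta_j)P_1\psi_{n+1}=[n(n+1)P_2-g_0]\psi_n+[(n^2-1)P_3-g_1]\psi_{n-1}+(n+2)(n-3)P_4\psi_{n-2}.$$

Take $\vartheta_j$ near $-p$, so that $\psi_0<0$. The coefficient of $\psi_0$ on the right is negative for $n=0,1,2$. The coefficient of each $\psi_{n'}$ with $n'\ge1$ is nonnegative, and that of $\psi_n$ is positive for $n\geq1$. By induction, $\psi_1,\dots,\psi_{p-1}$ are positive and $(p+\vartheta_j)\psi_p$ has a negative limit.

By the definition of $\psi$, the $p$-th Taylor coefficient of $\phi$, multiplied by $p+\vartheta_j$, also has a negative limit. Since $1/\Gamma(1+\vartheta_j)\simeq(-1)^{p-1}(p-1)!\,(p+\vartheta_j)$, we find

$$(-1)^pD_p(0)>0 . \tag{12}$$

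So no root crosses zero as the horizon radii vary, and it suffices to examine one limit for each $j$.

* For $j=-$, let $r_h\to r_-$. Then $\sigma\to0$, and the Taylor recurrence of Eq. (4) at $r_-$ becomes triangular. The roots of $D_p$ tend to $n(n+1)\Delta''(r_-)/2$, with $0\le n<p$ and $\Delta''(r_-)>0$.

* For $j=0$, let $r_-,r_h\to0$. With $\lambda=l(l+1)$, the limiting de Sitter solution is
$$|r|^l(1-cr^2)^{\vartheta_0/2}\,{}_2F_1\Big(\tfrac{l+\vartheta_0}2,\tfrac{l+3+\vartheta_0}2;1+\vartheta_0;1-cr^2\Big).$$
Hence $D_p\propto(\frac{l-p}2)_p(\frac{l+3-p}2)_p$, whose roots correspond to $l=0,1,\dots,p-2$ and $l=p$.

Near either limit at least $p-1$ roots are positive, and Eq. (12) makes the last one positive too. Thus, at $\sigma=-p\kappa_0$ and at $\sigma=p\kappa_-$, the function $F(\sigma,\cdot)$ has exactly $p$ positive zeros, namely the roots of $D_p$.

### 4.3 Counting the zeros

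For real $\sigma$, list the positive zeros of $F(\sigma,\cdot)$ with multiplicity as $\lambda_0(\sigma)\ge\lambda_1(\sigma)\ge\cdots$, and complete the list with zeros. By Secs. 3.2 and 4.1 and Hurwitz's theorem, these functions are continuous. They all vanish at $\sigma=0$, by the integration argument of Sec. 4.2.

Fix $\lambda>0$. By Dirichlet's approximation theorem, there are arbitrarily large integers $p_0,p_-$ with $|p_0\kappa_0-p_-\kappa_-|$ arbitrarily small. For such integers Eq. (7) has two consequences.

1. By Rouché's theorem, $N(\cdot,\lambda)$ has $2(p_0+p_-)$ zeros in $|\mathrm{Re}\,\sigma|<p_0\kappa_0$. By Eq. (5), $F(\cdot,\lambda)$ has $p_0+p_-$ zeros there.

2. $N(\sigma,\lambda')\ne0$ for $0\le\lambda'\le\lambda$ and real $\sigma$ between $p_0\kappa_0$ and $p_-\kappa_-$, endpoints included. So all roots of the two pole-skipping polynomials exceed $\lambda$.

Each $\lambda_k$ with $k<p_0$ therefore takes the value $\lambda$ in $(-p_0\kappa_0,0)$. Each $\lambda_k$ with $k<p_-$ takes it in $(0,p_-\kappa_-)$.

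Several branches may meet at one point. Their Puiseux expansions in $\sigma$ then contain no fractional powers, because the branches are real on both sides of that point. So $F(\cdot,\lambda)$ vanishes there at least to an order equal to their number.

We have found $p_0+p_-$ real zeros in the strip, and by the first consequence there are no others. Since $p_0$ and $p_-$ are arbitrarily large, all zeros are real. The count also shows that each $\lambda_k$ takes each positive value exactly once on each side of $\sigma=0$. Call these points $-\alpha_k$ and $\beta_k$. They move strictly away from the origin as $\lambda$ grows.

By Sec. 4.2, $\lambda_k(-k\kappa_0)=\lambda_k(k\kappa_-)=0$, so $\alpha_k>k\kappa_0$ and $\beta_k>k\kappa_-$. The case $\lambda=0$ follows by taking the limit. Finally, Eq. (7) shows that $N$ is of exponential type and is positive far along the imaginary axis. It is also even, so Hadamard's theorem gives the following result.

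**Theorem 1.** *For every $\lambda\ge0$ all total transmission frequencies $\omega$ are purely imaginary, and*

$$N=C(\alpha_0^2-\sigma^2)(\beta_0^2-\sigma^2)\prod_{k\ge1}\Big(1-\frac{\sigma^2}{\alpha_k^2}\Big)\Big(1-\frac{\sigma^2}{\beta_k^2}\Big),\qquad C=C(\lambda)>0 . \tag{13}$$

*The numbers $\alpha_k\ge k\kappa_0$ and $\beta_k\ge k\kappa_-$ increase strictly with $\lambda$.*

## 5 QNMs of the slowly rotating KNdS-like black hole

There are no QNMs with $\mathrm{Re}\,\sigma>0$, as follows by multiplying Eq. (3) by $\bar R$ and integrating over $(r_h,r_c)$. For imaginary $\sigma\ne0$, the left side of Eq. (6) is positive. At $\sigma=0$ the only mode is the constant with $\ell=0$. The remaining QNMs are thus exactly the solutions with $\mathrm{Re}\,\sigma<0$ of

$$N(\sigma,\lambda)=\sin\frac{\pi\sigma}{\kappa_h}\,\sin\frac{\pi\sigma}{\kappa_c}, \tag{14}$$

with $N$ given by Eq. (13).

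### 5.1 Oscillating modes

Let $\mathrm{Re}\,\omega\ne0$. Both sides of Eq. (14) are even and real on the real axis, so we may evaluate it at $s=\gamma+iw$, where

$$\gamma=\sqrt{1+L}\,|\mathrm{Im}\,\omega|>0,\qquad w=\sqrt{1+L}\,|\mathrm{Re}\,\omega|>0 .$$

For $b\ge0$, the angle $\theta(b)=-\arg(b^2-s^2)$ lies in $(0,\pi)$ and decreases strictly with $b$. Define

$$\Phi=\sum_{k\ge0}[\theta(\alpha_k)+\theta(\beta_k)],\qquad \Theta_j=\tfrac12\theta(0)+\sum_{k\ge1}\theta(k\kappa_j).$$

Then $\Phi=-\arg N$. By Euler's product, $\Theta_j$ is minus the argument of

$$-i\sin\frac{\pi s}{\kappa_j}=\sinh\frac{\pi w}{\kappa_j}\cos\frac{\pi\gamma}{\kappa_j}-i\cosh\frac{\pi w}{\kappa_j}\sin\frac{\pi\gamma}{\kappa_j}.$$

In both cases the branch is the continuous one that vanishes at $\gamma=0$. Hence $\Theta_j$ and $\pi\gamma/\kappa_j$ pass through each multiple of $\pi/2$ together.

The phase of Eq. (14) gives the exact quantization rule

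$$\Theta_h+\Theta_c-\Phi=(2n+1)\pi,\qquad n\in\mathbb Z . \tag{15}$$

By Theorem 1 and Eq. (2),

$$0<\Phi\le\Theta_0+\Theta_-+\theta(0)<\Theta_h+\Theta_c+\pi . \tag{16}$$

The last inequality forces $n\ge0$. The first gives $\Theta_h+\Theta_c>(2n+1)\pi$. One of the two angles therefore exceeds $(n+\frac12)\pi$, and so

$$\gamma>(n+\tfrac12)\kappa_{\min}.$$

For an upper bound we use the middle inequality of Eq. (16), together with $|\Theta_j-\pi\gamma/\kappa_j|<\pi/2$ and Eq. (2). This gives

$$(2n+1)\pi>2\pi\gamma\Big(\frac1{\kappa_h}-\frac1{\kappa_-}\Big)-3\pi .$$

### 5.2 Purely damped modes

Let $\sigma=-\gamma$ with $0<\gamma<\kappa_{\min}$, and suppose that a QNM $R$ exists. We may take it real.

If $\lambda=0$, the quantity $R_x^2-\gamma^2R^2$ tends to zero at both horizons. Its $x$-derivative is $-4(f/r)R_x^2$. So $R$ is constant, which is impossible.

If $\lambda>0$, put

$$b(r)=r^2-2r_h^2\,\frac{r_c-r}{r_c-r_h},\qquad R=v\exp\Big(\gamma\int\frac{b\,dr}{\Delta}\Big).$$

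We have $|b|\le r^2$, $b(r_h)=-r_h^2$ and $b(r_c)=r_c^2$. Hence $v$ is smooth on $[r_h,r_c]$, and it obeys

$$(\Delta v')'+2\gamma b\,v'+\Big[\gamma b'-\gamma^2\frac{r^4-b^2}{\Delta}-\lambda\Big]v=0 .$$

Since $b'<2r_c^2/(r_c-r_h)$, Eq. (1) gives

$$\kappa_cb'<c(r_c-r_-)(r_c-r_0)<c(r_c^2+r_0^2)<2 .$$

The bracket is therefore negative when $\gamma\le\lambda\kappa_c/2$. In that case $v$ has no positive interior maximum.

At $r_h$ the total coefficient of $v'$ is $2r_h^2(\kappa_h-\gamma)>0$, and at $r_c$ it is $-2r_c^2(\kappa_c-\gamma)<0$. This excludes a positive maximum at either end. The same argument applies to $-v$, so $v=0$.

A purely damped mode thus has either $\gamma\ge\kappa_{\min}$, or $\ell\ge1$ and $\gamma>\lambda\kappa_c/2$. For $\ell\ge1$ we have $\lambda\ge2(1+L)$.

### 5.3 Comparison with the Pöschl-Teller method

Let $r_h,r_c\to\bar r$ with $r_-<\bar r$ fixed. Rescale $[r_h,r_c]$ to $y\in[-1,1]$ and put $\hat\sigma=\sigma/\kappa_h$. Then $\kappa_c/\kappa_h\to1$, and Eq. (3) converges, on compact sets of complex $y$, to

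$$\big((1-y^2)R_y\big)_y=\Big[\frac{\hat\sigma^2}{1-y^2}+\hat\lambda\Big]R,\qquad \hat\lambda=\frac{2\lambda}{|\Delta''(\bar r)|}.$$

This is the Pöschl-Teller equation, whose QNMs are $\hat\sigma=-n-\frac12\pm i(\hat\lambda-\frac14)^{1/2}$ [4,5].

Choose $\ell$ with $\hat\lambda>1/4$. By Hurwitz's theorem, exact QNMs converge to these values. In the same limit $N$ tends to the constant $\cosh^2\big[\pi(\hat\lambda-\frac14)^{1/2}\big]$, so $\Phi\to0$. The integer in Eq. (15) is then the usual overtone number, and the lower bound of Sec. 5.1 is approached for every $n$.

We collect the results of this section.

**Theorem 2.** *Let $\omega\neq0$ be a QNM of Eq. (3), with any $\ell\geq0$ and $L>-1$.*

*(i) If $\mathrm{Re}\,\omega\ne0$, the integer $n$ in Eq. (15) is nonnegative, and*

$$(2n+1)\,\pi T_{\min}<|\mathrm{Im}\,\omega|<(2n+4)\,\pi\,\frac{T_hT_-}{T_--T_h}. \tag{17}$$

*The constant in the lower bound is optimal for every $n$ and $L$.*

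*(ii) If $\mathrm{Re}\,\omega=0$, then $|\mathrm{Im}\,\omega|>\pi T_{\min}$ for $L\ge-\frac12$, and $|\mathrm{Im}\,\omega|\ge2\pi T_{\min}$ for $L\ge0$.*

*In particular, for $L\ge-\frac12$ every nonzero QNM satisfies $\mathrm{Im}\,\omega<-\pi T_{\min}$, and $\pi$ cannot be replaced by a larger constant.*

Some restriction on $L$ is needed in (ii). Integrating Eq. (3) across the exterior shows that, for small $\lambda$, the constant mode moves to $\gamma\simeq\lambda(r_c-r_h)/(r_c^2+r_h^2)$. At fixed horizon radii, the dipole therefore violates the bound when $L$ is close to $-1$.

## 6 Greybody factor

For real $\omega>0$, put $w=\sqrt{1+L}\,\omega$. The reflection probability is $|\mathcal B/\mathcal A|^2$. By Eqs. (5) and (6), the exact greybody factor is

$$\mathcal G_\ell(\omega)=\left[1+\frac{N(iw,\lambda)}{\sinh(\omega/2T_h)\,\sinh(\omega/2T_c)}\right]^{-1}. \tag{18}$$

Let $\lambda'>\lambda\geq0$. By Theorem 1, the ratio $N(iw,\lambda')/N(iw,\lambda)$ decreases strictly with $w$, because each zero has moved away from the origin. By Eq. (7) the ratio tends to $1$ as $w\to\infty$. It therefore exceeds $1$ everywhere, and

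$$0<\mathcal G_{\ell+1}(\omega)<\mathcal G_\ell(\omega)<1\qquad\text{for all }\ell\geq0,\ \omega>0 .$$

This proves, for the exact greybody factor, the dependence on $\ell$ that was observed in [18] for a lower bound.

## 7 Conclusion

We have reduced the scalar QNM problem of the slowly rotating KNdS-like black hole to the exact equation (14), and have shown that its left side has only real zeros in $\sigma$. The damping of every oscillating mode is then bounded on both sides by horizon temperatures. The Pöschl-Teller damping rate of coalescing horizons, expressed through the colder temperature, is a strict and optimal lower bound throughout the charged non-extremal family. For $L\ge-1/2$ this gives the explicit spectral gap $\pi\min(T_h,T_c)$ for all multipoles at once. The case $L=0$ is the Reissner-Nordström-de Sitter black hole.

The proofs require a neutral massless field and $am=0$. They do not cover the small field charge used in the tables of [18], and they do not concern the tunneling and entropy corrections studied there. We also do not claim that each value of $n$ labels exactly one mode. For charged or non-axisymmetric perturbations the recurrence (10) would have complex coefficients at real $\sigma$, and for a generic field mass infinity is no longer an apparent singularity. These cases, and the Dirac and gravitational perturbations, remain for future work.
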